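# Linear Σ model in the Gaussian approximation: poles on all Riemann sheets and uniqueness of the σ resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the poles of the σ and π propagators on the infinitely many Riemann sheets of the Gaussian approximation to the O(N) linear Σ model, at arbitrary coupling, cutoff and explicit symmetry breaking. For N ≥ 4 we prove that the fourth quadrant of the second sheet contains at most one scalar pole. This fails for N = 3. The third sheet carries at most one complex pair, and the pion channel has no resonance. On the physical sheet we derive the Källén–Lehmann representation, which necessarily includes two scalar tachyons and one pseudoscalar tachyon. We also show why the real part of the Bethe–Salpeter equation can have heavy roots when there is no second-sheet resonance.

## 1. Introduction

This paper takes up the question of how many states the Gaussian (Hartree + RPA) approximation to the linear σ model contains. Nakamura and Dmitrašinović [1] solved the real part of the scalar Bethe–Salpeter (BS) equation of the O(4) model and met a second, heavy root. They left the continuation to the second sheet for future work. In Ref. [2] they related the BS equation to the effective action and to the N/D method, and concluded that each channel holds one state. Their evidence in the scalar channel was the spectral density at a few parameter values. Such evidence cannot exclude a broad pole, and the number of roots on the unphysical sheets remained unknown.

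The restoration of the Nambu–Goldstone theorem by these equations is well understood [3–5], and their bound states have been followed numerically to finite temperature [6]. Second-sheet poles have been tracked numerically at large N [7,8] and in optimized perturbation theory [9]. At large N, where there is a single loop function, the tachyons have been counted by monotonicity [8,10]. Uniqueness of a resonance is not automatic: one bare scalar can produce companion poles [11], and two-channel Friedrichs models have extra poles even at weak coupling [12]. We know of no count for the coupled equations at finite N.

We shall supply this count and use it to prove uniqueness of the σ resonance. Two of our tools are old: the positivity argument of Castillejo, Dalitz and Dyson [13], and the argument principle, which Kampf, Novotný and Trnka [14] applied to two sheets of one-loop vector propagators. The difficulty here is that on the second sheet the two loops have imaginary parts of opposite sign, so positivity fails. We replace it by inequalities that compare the two loops.

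There are five sections. Section 2 sets up the propagators and their Riemann surface. In Sect. 3 we count and locate the poles on the unphysical sheets. Section 4 treats the physical sheet and the particle content, and Sect. 5 summarizes.

## 2. The Gaussian effective action

### 2.1 Gap equations and propagators

We take N ≥ 2, λ > 0, ε ≥ 0 and

$$\mathcal L=\tfrac12(\partial\phi)^2+\tfrac12\mu_0^2\phi^2-\tfrac\lambda4(\phi^2)^2+\varepsilon\phi_0 .$$

The Gaussian effective action gives the equations

$$(\partial^2+\mathcal M-2\lambda\phi^2)_{ab}\phi_b=\varepsilon\delta_{a0},\qquad \mathcal M=-\mu_0^2+\lambda\,{\rm tr}\,C+2\lambda C. \tag{1}$$

Here $C_{ab}=\phi_a\phi_b+G_{ab}(x,x)$, and $G$ is the propagator with squared-mass matrix $\mathcal M$. In the vacuum $\phi_0=v>0$ and $\mathcal M={\rm diag}(M^2,\mu^2,\dots,\mu^2)$. With $h=\varepsilon/v$, the gap equations are

$$M^2=h+2\lambda v^2,\qquad \mu^2=h+2\lambda(M^2-\mu^2)B_{M\mu}(0),$$

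where $B_{ab}=-I_{ab}$ are the loop integrals of Refs. [1,2]. Since $B_{M\mu}(0)>0$, they imply

$$0\le h<\mu^2<M^2. \tag{2}$$

We linearize Eq. (1) at squared momentum $s$, using $\delta G_{ab}=-B_{ab}(s)\,\delta\mathcal M_{ab}$. In the scalar channel, $U=(\delta\mathcal M_{00},\sqrt{N-1}\,\delta\mathcal M_{11})^T$ obeys

$$U=\lambda\begin{pmatrix}3&\sqrt{N-1}\\ \sqrt{N-1}&N+1\end{pmatrix}\begin{pmatrix}2v\,\delta\phi_0-B_{MM}U_1\\-B_{\mu\mu}U_2\end{pmatrix}.$$

In the pion channel, $\delta\mathcal M_{01}=2\lambda(v\,\delta\phi_1-B_{M\mu}\delta\mathcal M_{01})$. Eliminating $\delta\mathcal M$ gives the inverse propagators

$$\Gamma_\sigma=c-s+wT,\qquad \frac1T=N+1+X-\frac{N-1}{3+Y}, \tag{3}$$

$$\Gamma_\pi=c_\pi-s+\frac{M^2-h}{1+Z}, \tag{4}$$

where

$$X=(2N+4)\lambda B_{MM},\qquad Y=(2N+4)\lambda B_{\mu\mu},\qquad Z=2\lambda B_{M\mu},$$

$$c=3h-2M^2,\qquad w=(2N+4)(M^2-h),\qquad c_\pi=\mu^2-M^2+h .$$

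We write $\Gamma_\sigma=-P/Q$, with

$$Q=(3+Y)(N+1+X)-(N-1),\qquad P=(s-c)Q-w(3+Y). \tag{5}$$

$P$ and $Q$ have no common zero, so the scalar poles are exactly the zeros of $P$. For N = 4, $P/12$ is the function $(s-M^2)\mathcal D(s)$ of Eqs. (3.25) and (3.26) of Ref. [1]. We shall also use the factorization

$$P=(s-c)HF,\qquad H=N+1+X-\frac w{s-c},\qquad F=3+Y-\frac{N-1}H . \tag{6}$$

### 2.2 The loop functions and their sheets

As in Refs. [1,2], the loops are once-subtracted Feynman integrals, and the cutoff Λ enters only the subtraction constants. Put $\gamma=\lambda/8\pi^2$, $\kappa=(N+2)\gamma$ and $y=u(1-u)$. Then

$$X=\kappa[\beta_M+j(s/M^2)],\qquad Y=\kappa[\beta_\mu+j(s/\mu^2)],\qquad j(x)=-\int_0^1\ln(1-xy)\,du .$$

For a mass $a$, the covariant cutoff gives $\beta_a=\int_0^{\Lambda^2/a^2}x(1+x)^{-2}dx$. The three-dimensional cutoff gives $\beta_a=2\int_0^{\Lambda/a}x^2(1+x^2)^{-3/2}dx$. In both cases $0<-d\beta_a/d\ln a^2<1$, so

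$$\beta_M,\beta_\mu>0,\qquad \beta_\mu-\beta_M\le\ln(M^2/\mu^2). \tag{7}$$

Theorems 1 and 2 below use nothing about the gap equations or the regulator beyond (2) and (7).

The sheets are copies of the plane cut along $(-\infty,0]$ and $[4\mu^2,\infty)$, labelled by two integers $(n,m)$. On sheet $(n,m)$ one uses $j_n$ in $Y$ and $j_m$ in $X$, where

$$j_n(x)=j(x)+2\pi n\sqrt{4/x-1}$$

with the principal root. Let $\eta=\sqrt{1-4/x}$ and $\ell=\ln[(1+\eta)/(1-\eta)]$. The values on the upper lips of the cuts are

$$j_n=2-\eta\ell+i\pi(1-2n)\eta\quad(x>4),\qquad j_n=j-2\pi in\eta\quad(x<0). \tag{8}$$

Sheet $(n,m)$ is therefore joined to

- $(1-n,m)$ across $4\mu^2<s<4M^2$,
- $(1-n,1-m)$ across $s>4M^2$,
- $(-n,-m)$ across $s<0$.

The upper-lip values on two joined sheets are complex conjugates. The physical, second, third and fourth sheets are $(0,0)$, $(1,0)$, $(1,1)$ and $(0,1)$.

We need three properties in the upper half-plane. First, $0<{\rm Im}\,j<\pi$, and ${\rm Im}\,j_n>0$ for $n\le0$. Second, $|1-xy|\le1+|x|y$ and Jensen's inequality give

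$${\rm Re}\,j_n(x)\ge j(-|x|)\ge-\ln(1+|x|/6)\qquad(n\ge0). \tag{9}$$

Third, on the second sheet,

$$-{\rm Im}\,Y\ge{\rm Im}\,X+2\kappa\arg s . \tag{10}$$

To prove (10), note that $-{\rm Im}\,j_1-{\rm Im}\,j-2\arg x$ is harmonic and bounded below. By (8), its boundary values are $0$ for $x>0$ and $2\pi(\eta-1)>0$ for $x<0$, so it is non-negative. Moreover ${\rm Im}\,j$ increases along rays from the origin, so ${\rm Im}\,j(s/\mu^2)\ge{\rm Im}\,j(s/M^2)$.

## 3. Analyticity of the Gaussian BS equation

### 3.1 The number of scalar poles

Let $\nu(n,m)$ be the number of poles on a sheet, counted with multiplicity. A conjugate pair counts as two.

The answer depends on two signs. The value $P(4\mu^2)$ is independent of $n$. We set $b_m=1$ if it is positive and $b_m=0$ if it is negative. On an unphysical sheet, $\Gamma_\sigma$ tends as $s\to0$ to

$$g_0=c+\frac{w}{N+1+\kappa\beta_M}\quad(m=0),\qquad g_m=c\quad(m\ne0).$$

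We set $d_m=1$ if $g_m<0$ and $d_m=0$ if $g_m>0$.

Parameters are called *generic* if none of these quantities vanishes and $3+Y(c)\ne0$ on the physical sheet. A sheet is called *mixed* if exactly one of $n,m$ is positive.

**Theorem 1.** *For generic parameters the following hold.*

*(a) If $n,m\le0$, all poles are real. If $k\ge1$ of the two indices are nonzero, then $\nu=k+b_m-d_m$.*

*(b) If $n,m\ge1$, then $\nu=2-b_m+d_m$. In particular there is at most one complex pair.*

*(c) The $2p$ mixed sheets with $|n-m|=p$ together carry*

$$4p+2+d_0+d_1+\sum_{i=1}^p(b_i-b_{1-i})$$

*poles. A pole on a cut joining two of these sheets is counted once.*

*(d) For $N\ge4$,*

$$\nu(1,0)=4-b_0+d_0,\qquad \nu(0,1)=2+b_1+d_1 .$$

*Proof.* If $n,m\le0$ and ${\rm Im}\,s>0$, Eq. (3) gives ${\rm Im}(1/T)>0$, hence ${\rm Im}\,\Gamma_\sigma<0$. This proves the first claim of (a).

For the counts we follow the phase of $P$ along the upper half of the boundary of a sheet. The path runs from $4\mu^2$ to $+\infty$, along a large semicircle, from $-\infty$ to $0$, and over the origin to $0^+$. By the argument principle and Schwarz reflection, the total change of phase is $\pi\nu$. The semicircle contributes π, because $P\sim\kappa^2s\ln^2|s|$. Hence

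$$\nu=R+1+L, \tag{11}$$

where $\pi R$ comes from the right-hand cut, and $\pi L$ from the left-hand cut together with the small arc.

*Right-hand cut below $4M^2$.* Let $n\ge1$. Here $H$ is real, $s>c$, ${\rm Im}\,Y<0$ and

$$P=(s-c)[(3+Y)H-(N-1)].$$

So $P$ is real only where $H=0$, and there it is negative. We may therefore take $\arg P\in(-2\pi,0)$. If $b_m=0$, the phase starts at $-\pi$. If $b_m=1$, then $H>0$ at threshold, and the phase starts at $0$.

The phase reached at $4M^2$ is independent of $m$, because $P(4M^2)$ is. Let Φ be the limit of the phase as $s\to+\infty$. The conjugation rules then give

$$R(n,m)=\frac\Phi\pi+1-b_m,\qquad R(1-n,1-m)=-\frac\Phi\pi-1+b_{1-m}. \tag{12}$$

*Right-hand cut above $4M^2$.* If $n,m\ge1$, both $H$ and $F$ lie in the lower half-plane, and both phases tend to $-\pi$. Thus $\Phi=-2\pi$.

On the second sheet, with N ≥ 4, Eq. (8) gives

$${\rm Im}\,P=-\pi\kappa(s-c)\,\eta_M\eta_\mu\left[\frac{{\rm Re}\,H}{\eta_M}-\frac{3+{\rm Re}\,Y}{\eta_\mu}\right],$$

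where $\eta_a=\eta(s/a^2)$, and likewise for $\ell_a$. We have $\eta_M<\eta_\mu$ and

$$\frac w{s-c}\le\frac{(2N+4)(M^2-h)}{6M^2-3h}\le\frac{N+2}3\le N-2 .$$

The bracket therefore exceeds $\kappa[\ell_\mu-\ell_M-(\beta_\mu-\beta_M)/\eta_\mu]$. This is non-negative by (7), since

$$\ell_\mu-\ell_M=\int_{\mu^2}^{M^2}\frac{da^2}{a^2\eta_a}\ge\frac{\ln(M^2/\mu^2)}{\eta_\mu}.$$

So ${\rm Im}\,P<0$ for all $s>4M^2$, and $\Phi=0$.

*Left-hand cut.* Let $n,m\ge0$, not both zero. We factor $Q$ as $(3+Y)\cdot T^{-1}$ if $n\ge1$, and as

$$(N+1+X)\left[3+Y-\frac{N-1}{N+1+X}\right]$$

if $n=0$. Each factor lies in the lower half-plane for $s<0$, and its phase goes from $-\pi$ at $-\infty$ to $0$ at $0^+$.

On this cut $\Gamma_\sigma$ lies in the closed upper half-plane. It is real only where $3+Y=0$, and there it equals $c-s\neq0$. Its phase thus goes from $0$ to $\pi d_m$, which gives $L=2+d_m$.

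On any sheet with $k\geq1$ nonzero indices, $P\propto s^{-k/2}$ near the origin, so the small arc contributes $k\pi/2$. The contributions of the cut itself cancel between joined sheets. Hence

$$L(n,m)+L(-n,-m)=k. \tag{13}$$

Equations (11)–(13) now give (a), (b) and (d).

For (c), the right-hand cuts pair the $2p$ sheets among themselves, and by (12) they contribute $\sum_i(b_i-b_{1-i})$. The semicircles contribute $2p$. The left-hand cuts of $(p,0)$ and $(0,p)$ contribute $4+d_0+d_1$. The remaining left-hand cuts form $p-1$ pairs, each contributing 2 by (13). If a zero lies on a paired cut, we indent the common boundary around it, which preserves the cancellations. ∎

### 3.2 Uniqueness of the σ resonance

Theorem 1 leaves room for two complex pairs on the second sheet. We now show that one pair always lies in the left half-plane. We call it the *Landau pair*.

**Theorem 2.** *Let $N\ge4$. For all parameters, the second sheet has a pair of non-real poles with ${\rm Re}\,s<0$. They satisfy ${\rm Re}\,s<\min(c,0)$ if $\lambda\ge2\pi^2$, and $|s|>32\pi^2M^2/\lambda$ if $\lambda<2\pi^2$. The open fourth quadrant of the second sheet contains at most one pole, counted with multiplicity.*

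*Proof.* We set $M=1$, so that $|c|\le2$ and $w\le2(N+2)$. We shall construct a path in the closed second quadrant, from a real point $s_*\le\min(c,0)$ to infinity, with two properties: $H>0$ just to the left of $s_*$, and

$$F\notin[0,\infty)\quad\text{on the path}. \tag{14}$$

Suppose this is done, and consider the part of the upper half-plane to the left of the path. $F$ is analytic there, since ${\rm Im}\,H>0$. On $(-\infty,s_*)$, $H$ increases from $-\infty$ and has one simple zero $s_L$. Elsewhere on that interval ${\rm Im}\,F={\rm Im}\,Y<0$. We also have ${\rm Im}\,F<0$ on a large arc, and on a small arc around the origin if $s_*=0$.

Near $s_L$, $F\simeq-A/(s-s_L)$ with $A>0$. On an indentation above $s_L$, the phase of $F$ rises from about $0$ to about π. On the rest of the boundary $F$ avoids $[0,\infty)$, and its phase rises from about π to about 2π. The region therefore contains exactly one zero of $F$.

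*Strong coupling, $\gamma\ge1/4$.* Take $s_*=\min(c,0)$ and the line $s=s_*+it$, $t>0$. We claim that $|H|\ge(N+2)/9$ on it.

- For $t\ge6$, concavity of the arctangent gives ${\rm Im}\,j\ge\int_0^1\arctan(2ty/3)\,du\ge\frac23\arctan(t/6)\ge\pi/6$. Hence ${\rm Im}\,H\ge\pi(N+2)/24$.
- For $t\le6$ and $c\le0$, we have $w=\frac23(N+2)(1-c)$. Hence ${\rm Im}\,H\ge w/t\ge(N+2)/9$.
- For $t\le6$ and $c>0$, we use $\frac12\ln(1+x^2)\le\frac32\arctan x$ for $0\le x\le\frac32$. It gives ${\rm Re}\,H+\frac32{\rm Im}\,H\ge N+1$, so $|H|\ge\frac25(N+1)$.

By (10), and since $(N+2)^2\ge12(N-1)$,

$${\rm Im}\,F\le-\frac\pi4(N+2)+\frac{9(N-1)}{N+2}<0 .$$

This proves (14). Also $H\to+\infty$ as $s\to s_*^-$ if $c\le0$, and $H(0)>0$ if $c>0$.

*Weak coupling, $\gamma<1/4$.* Put $t_0=4/\gamma>16$. The path is the quarter circle from $s_*=-t_0$ to $it_0$, followed by the imaginary axis. On it $|w/(s-c)|\le4\kappa/7$, so (10) gives

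$$-{\rm Im}\,Y>{\rm Im}\,H. \tag{15}$$

We write $F=3+Y-\xi\bar H$, with $\xi=(N-1)/|H|^2$.

On the quarter circle we use (9) and $\gamma\ln(1+\frac2{3\gamma})\le\frac14\ln\frac{11}3<\frac13$. They give

$${\rm Re}\,H>N+1-(N+2)\left(\tfrac13+\tfrac17\right)>N/2\ge\sqrt{N-1}.$$

Thus $\xi<1$, and (15) gives ${\rm Im}\,F<0$.

On the imaginary axis we need the following estimates for $\tau>0$:

$$0\le\frac\pi2-{\rm Im}\,j(i\tau)=\int_0^1\arctan\frac1{\tau y}\,du\le\frac\pi{\sqrt\tau}, \tag{16}$$

$$0\le2-\ln\tau-{\rm Re}\,j(i\tau)=\int_0^{1/2}\ln\Big(1+\frac1{\tau^2y^2}\Big)du\le\frac{2\pi}\tau . \tag{17}$$

They follow from $\arctan x\le\sqrt x$ and from $y\ge u/2$ for $u\le\frac12$. In addition, $\sqrt{4/(i\tau)-1}$ has real part at most $2/\tau$ and imaginary part at least $-1-2/\tau^2$.

For $s=it$ with $t\ge t_0$, we have ${\rm Re}[w/(s-c)]\le2w/t^2\le\kappa/t$. With (7) and (17) this gives

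$$\delta\equiv{\rm Re}\,H-{\rm Re}(3+Y)\ge N-2-20\kappa/t>0 . \tag{18}$$

Here we used $6\pi+1<20$ and $\kappa/t\le(N+2)/64$.

Suppose that $F(it)$ is real and non-negative. Its imaginary part gives $\xi\,{\rm Im}\,H=-{\rm Im}\,Y$, so $\xi>1$ by (15). Its real part gives

$$(\xi-1)(-{\rm Re}\,H)\ge\delta . \tag{19}$$

In particular ${\rm Re}\,H<0$. By (17) this requires

$$\ln t>\chi+2-\frac{2\pi+1}{t}>\chi+\frac32,\qquad \chi\equiv\frac{N+1}\kappa\ge\frac{10}3 .$$

Put $z=t^{-1/2}$. Using $\chi^2e^{-\chi/2}\le16e^{-2}$ and $\chi e^{-\chi}\le e^{-1}$, we find

$$z<0.09,\qquad z<1.03/\chi^2,\qquad z^2<0.083/\chi . \tag{20}$$

By (16) and the bound on the square root,

$${\rm Im}\,H\ge{\rm Im}\,X\ge\tfrac\pi2\kappa(1-2z),\qquad -{\rm Im}\,Y\le\tfrac\pi2\kappa(3+2z+8z^4).$$

It follows that $\xi\le3+10z$. With (10) it also follows that $\xi({\rm Im}\,H)^2=-{\rm Im}\,Y\,{\rm Im}\,H>5\kappa^2$. Squaring (19), we obtain

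$$\delta^2\le\frac{(\xi-1)^2}\xi\left[N-1-\xi({\rm Im}\,H)^2\right]\le\left(\tfrac43+10z\right)(N-1-5\kappa^2).$$

We insert (18) and (20), and use $(N-1)/(N+1)^2\le3/25$:

$$(N-2)^2-\tfrac43(N-1)\le10z(N-1)+40(N-2)\kappa z^2-\tfrac{20}3\kappa^2<\left(1.3+3.4-\tfrac{20}3\right)\kappa^2<0 .$$

The left side equals $(3N-4)(N-4)/3$, which is non-negative. This contradiction proves (14), and with it the existence of the Landau pair.

For generic parameters, the second sheet has $2-b_0+d_0\le3$ further poles, hence at most one further complex pair. Suppose the open fourth quadrant held two poles at a non-generic point. They would survive small increases of $h$ and $\beta_M$. Such changes preserve (2) and (7) and can be chosen to make the point generic, which is a contradiction. ∎

**The theorem fails for N = 3.** Fix Λ and $M>2\mu$, and let $\lambda\to0$. Put

$$s=M^2\exp(1/\gamma+\beta_M+2+\zeta),\qquad 0<{\rm Im}\,\zeta<\pi .$$

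At large $x$, $j(x)=2-\ln(-x)+O(x^{-1}\ln x)$. On the second sheet we therefore have, up to exponentially small terms,

$$H=-1+\kappa(i\pi-\zeta),\qquad 3+Y=-(N-1)-\kappa(i\pi+\zeta+\Delta),$$

with the real constant $\Delta=\ln(M^2/\mu^2)-\beta_\mu+\beta_M$. Thus $HF/\kappa\to N\zeta+\Delta-i\pi(N-2)$ locally uniformly. By Hurwitz's theorem, for N ≥ 3 there is a pair of poles at the Landau scale with

$$\arg s\to\pm\pi(N-2)/N .$$

For N = 3, one of them lies in the fourth quadrant. So does the ordinary σ pole, because $P\to(2N+4)(s-M^2)$ near $s=M^2$, and $P$ has no zero there on the physical sheet or on the cut. The physical value N = 4 is exactly the borderline.

### 3.3 Position of the scalar poles

When $M$ lies well below the Landau scale, the remaining poles can be confined to a disc.

**Theorem 3.** *Let $N\ge4$ and let the parameters be generic. Suppose that at $s=-4M^2$ on the physical sheet we have $3+Y>0$, $1/T>0$ and $r\equiv c+wT<4M^2$. Then all poles on the second and third sheets, except the Landau pair, lie in the closed disc with diameter $[c,r]$.*

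*Proof.* By (9), ${\rm Re}[1/T(s)]\ge w/(r-c)$ on both sheets for $|s|\le4M^2$. So $c+wT(s)$ lies in the stated disc, and so does every pole with $|s|\le4M^2$.

It remains to count these poles. On the upper lips of the cuts inside this circle, ${\rm Im}\,\Gamma_\sigma>0$. On the circle itself, $|\Gamma_\sigma+s|<|s|$. The phase of $\Gamma_\sigma$ thus starts at $\pi b_m$ at threshold, lies in $(\pi/2,\pi)$ at $4M^2$, lies in $(2\pi,5\pi/2)$ at $-4M^2$, and ends at $2\pi+\pi d_m$. There are therefore $2-b_m+d_m$ poles inside.

By Theorem 1 these are all the poles of the third sheet, and all but two of the second. By Theorem 2 the Landau pair lies outside the disc. ∎

For a covariant cutoff $\Lambda\ge2M$ the hypothesis holds at every coupling. Indeed, for $a\le M$, Eq. (9) gives

$$\beta_a+j(-4M^2/a^2)\ge\ln\frac{\Lambda^2+a^2}{a^2+2M^2/3}-1\ge\ln3-1>0 .$$

Hence $1/T>(2N+4)/3$ and $r<M^2$. The σ pole then satisfies

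$${\rm Re}\,s<M^2,\qquad |{\rm Im}\,s|<\tfrac32(M^2-h).$$

The downward mass shift seen numerically in Ref. [1] thus holds, in this range, for the complex pole itself.

### 3.4 The pion channel

The poles of the pion propagator are the zeros of

$$P_\pi=(1+Z)(s-c_\pi)-(M^2-h)=s-\mu^2+Z(s-c_\pi).$$

On the physical sheet

$$Z(s)=Z(0)-\gamma\int_0^1\ln\left(1-\frac{sy}{uM^2+(1-u)\mu^2}\right)du,\qquad Z(0)=\frac{\mu^2-h}{M^2-\mu^2}>0 .$$

Let $s_\pm=(M\pm\mu)^2$. On $[0,s_+]$ the function $\Gamma_\pi$ decreases with slope below $-1$, and $\Gamma_\pi(0)=h$. It therefore has one zero there, the pion, with $0\le m_\pi^2\le h$.

Sheet $n\ne0$ is cut along $(-\infty,s_-]$ and $[s_+,\infty)$, and carries

$$Z_n=Z+2\pi n\gamma\,\frac{\sqrt{s_+-s}\,\sqrt{s-s_-}}{s}.$$

It is joined to sheet $1-n$ on the right and to sheet $-n$ on the left. The second sheet is $n=1$. We set $f_1=1$ if $m_\pi^2>s_-$ and $f_2=1$ if $c_\pi<0$, each being zero otherwise.

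**Theorem 4.** *If $c_\pi\ne0$ and $m_\pi^2\ne s_-$, sheet $n$ has $f_1+2f_2$ poles for $n\ge1$, and $4-f_1-2f_2$ poles for $n\le-1$. For all parameters and $n\ge1$, the real poles lie below $m_\pi^2$, and the non-real poles satisfy ${\rm Re}\,s<\mu^2/2$.*

The threshold is at $s_+>4\mu^2$, so there is no pseudoscalar resonance at any coupling.

*Proof.* Let $n\ge1$. On the upper lips, ${\rm Im}\,Z_n$ is negative for $s>s_+$ and for $s<0$, and positive for $0<s<s_-$. Also ${\rm Im}\,P_\pi=(s-c_\pi)\,{\rm Im}\,Z_n$. We use (11) again.

On the right-hand cut, $P_\pi$ starts positive and ends like $-\gamma s\ln s$, so $R=-1$. On the left-hand cut its phase starts at $0$. We have $P_\pi(c_\pi)<0$, and there is a simple pole with imaginary residue at $s=0$. The successive phases are as follows.

- For $c_\pi<0$: π at $c_\pi$, $3\pi/2$ at $0^-$, $5\pi/2$ at $0^+$, and $2\pi+\pi f_1$ at $s_-$.
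- For $c_\pi>0$: $\pi/2$ at $0^-$, $3\pi/2$ at $0^+$, π at $\min(c_\pi,s_-)$, and $\pi f_1$ at $s_-$.

Thus $L=f_1+2f_2$. For $n\le-1$, conjugation gives $R=1$ and $L=2-f_1-2f_2$. This proves the counts.

On $(s_-,s_+)$ we have $Z_n>Z$, and $m_\pi^2>c_\pi$. So $P_\pi>0$ there whenever $s\ge m_\pi^2$.

To locate the non-real poles, note that $Z_n$ avoids $(-\infty,0]$ on the real axis, on a large semicircle, and on a small arc over the origin. By the argument principle it avoids that ray in the whole upper half-plane. Hence

$$\psi=\pi+\arg Z_n-\arg\frac{s-\mu^2}{s-c_\pi}$$

is a bounded harmonic function there, and it vanishes at every pole.

Its boundary values are at least π on $(\mu^2,s_+)$, at least $-\pi$ on $(c_\pi,0)$ if $c_\pi<0$, and non-negative elsewhere. By Poisson's formula, $\psi(s)$ is at least the angle subtended at $s$ by $(\mu^2,s_+)$, minus the angle subtended by $(c_\pi,0)$ when that interval is present.

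Reflection in the line ${\rm Re}\,s=\mu^2/2$ maps $(c_\pi,0)$ onto $(\mu^2,M^2-h)$, which is a proper part of $(\mu^2,s_+)$. So $\psi>0$ for ${\rm Re}\,s\ge\mu^2/2$. ∎

## 4. The Källén–Lehmann representation and particle content

**Theorem 5.** *On the physical sheet both propagators have the form*

$$\frac1{\Gamma(s)}=\int_{-\infty}^{\infty}\frac{d\rho(t)}{t-s},\qquad d\rho\ge0,\qquad\int d\rho=1 .$$

*For generic parameters the scalar propagator has exactly $2+b_0$ poles, of which the lowest two are tachyons. The pion propagator has exactly two poles, the pion and one tachyon.*

*Proof.* By (3) and (4), $1/\Gamma$ maps the upper half-plane to itself, and $-s/\Gamma\to1$ along the imaginary axis. The Herglotz representation theorem gives the stated form. On the cuts ${\rm Im}\,\Gamma<0$, so all poles lie below threshold.

There $X$ and $Y$ increase from $-\infty$ and are positive for $s\ge0$. So $3+Y$ has a single zero, which is negative. By (3), $1/T$ has one zero on each side of it, at $l_2<l_1<0$.

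$\Gamma_\sigma$ decreases from $+\infty$ to $-\infty$ on $(-\infty,l_2)$ and again on $(l_2,l_1)$. This gives two tachyons. On $(l_1,4\mu^2)$ it decreases from $+\infty$ to $\Gamma_\sigma(4\mu^2)$, which gives $b_0$ further poles.

In the pion channel $1+Z$ has one negative zero, and the same argument gives two poles. ∎

The tachyons are finite-N counterparts of the large-N tachyon [10]. They come from the unbounded logarithm in the subtracted loops. The spectral representation of Ref. [2] is exact only when they are included.

The particle content is simplest when $\kappa\beta_M<1$. Then $g_0>c+2(M^2-h)=h$, so $d_0=0$. On the physical sheet $\Gamma_\sigma(0)>g_0>0$, so the third pole, if present, is a true bound state. Apart from the tachyons and the Landau pair, for N ≥ 4 the first two sheets then carry **exactly two poles**. These are one of the following:

1. a bound state and a virtual state;
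2. two virtual states;
3. one complex conjugate pair.

Each case describes a single S-wave state. On the third sheet there is room for just one complex pair, as expected for its shadow pole [15].

For the covariant cutoff, $\beta_M\le\Lambda^2/4M^2$ and $\kappa\le(N+2)M^2/16\pi^2v^2$. The condition $\kappa\beta_M<1$ therefore holds at every coupling if $\Lambda<8\pi v/\sqrt{N+2}$. For N = 4 and $v=93$ MeV this bound is about 950 MeV. At larger cutoffs $b_0=d_0=1$ is possible. Theorem 2 still applies there, but our count does not exclude a complex pair coexisting with the bound state.

Finally, we turn to the heavy roots of the real part of the BS equation [1]. By Sect. 3.1, the phase of $P$ along the physical cut runs from $\pi(1-b_0)$ to 2π. If the σ is bound, this phase must pass through $\pi/2$ and $3\pi/2$, so ${\rm Re}\,P$ has at least two roots above threshold. Yet for N ≥ 4 and $d_0=0$, the fourth quadrant of the second sheet is then empty. These roots are forced by the large-$s$ logarithms that also produce the two tachyons, so they are no evidence of an additional meson.

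## 5. Summary and conclusions

The one-state picture of Ref. [2] rested on sampled spectral densities. For the same equations, extended to O(N), we have:

1. counted the poles on the whole Riemann surface of both propagators;
2. proved that for N ≥ 4 the second sheet has at most one scalar resonance at any coupling and cutoff, and shown that this fails for N = 3;
3. confined the σ pole to an explicit disc under a checkable condition;
4. excluded pseudoscalar resonances;
5. obtained the exact spectral representation, including its tachyons.

The counts are sheet by sheet, except for the mixed scalar sheets with $|n-m|\ge2$ or N < 4, where we obtain totals over finite families. All results concern the Gaussian approximation with the subtraction prescription of Refs. [1,2]. A cutoff on the full loop momentum, as in Ref. [6], defines a different Riemann surface.

## References

[1] I. Nakamura and V. Dmitrašinović, Prog. Theor. Phys. **106**, 1195 (2001), hep-th/0201064.

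[2] I. Nakamura and V. Dmitrašinović, *Linear Σ model in the Gaussian wave functional approximation II*, hep-th/0210082.

[3] V. Dmitrašinović, J. A. McNeil and J. Shepard, Z. Phys. C **69**, 359 (1996).

[4] A. Okopińska, Phys. Lett. B **375**, 213 (1996).

[5] H. van Hees and J. Knoll, Phys. Rev. D **66**, 025028 (2002).

[6] H.-X. Chen, S. Imai, H. Toki and L.-S. Geng, arXiv:1309.0591.

[7] A. Patkós, Zs. Szép and P. Szépfalusy, hep-ph/0206040.

[8] Y.-L. Lyu, Q.-Z. Li, Z. Xiao and H.-Q. Zheng, arXiv:2402.19243 and arXiv:2405.11313.

[9] Y. Hidaka, O. Morimatsu and T. Nishikawa, hep-ph/0211015.

[10] S. Coleman, R. Jackiw and H. D. Politzer, Phys. Rev. D **10**, 2491 (1974); L. F. Abbott, J. S. Kang and H. J. Schnitzer, Phys. Rev. D **13**, 2212 (1976).

[11] T. Wolkanowski, arXiv:1303.4657 and arXiv:1608.06569.

[12] Z. Xiao and Z.-Y. Zhou, arXiv:1608.06833.

[13] L. Castillejo, R. H. Dalitz and F. J. Dyson, Phys. Rev. **101**, 453 (1956).

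[14] K. Kampf, J. Novotný and J. Trnka, arXiv:0912.5289.

[15] R. J. Eden and J. R. Taylor, Phys. Rev. **133**, B1575 (1964).
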